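# A Laplacian proof of the Raicu–Weyman conjecture on syzygies of determinantal thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raicu and Weyman conjectured, and Huang proved, a formula for the $\mathfrak{gl}(m|n)$-composition factors of the linear strands in the minimal free resolution of a principal $\mathrm{GL}_m\times \mathrm{GL}_n$-invariant ideal. We give a short proof using harmonic forms. We split the de Rham differential on matrix space according to the content of the box it removes. A matrix identity shows that the Laplacian of each piece acts as an element of the enveloping algebra of $\mathfrak{gl}(m|n)$. The homology can then be read off from the composition factors of the terms of the complex, with no further knowledge of their submodules.

## 1. Introduction

### The theorem

Fix $m\ge n\ge 1$. All partitions have at most $n$ parts. Let $V_0,V_1$ be complex vector spaces of dimensions $m,n$, with duals $W_0,W_1$. Put $S=\operatorname{Sym}(V_0\otimes V_1)=\mathbb C[x_{ij}]$, and let $E=\bigwedge(W_0\otimes W_1)$ have dual generators $e_{ij}$. Let $I_\lambda\subseteq S$ be the ideal generated by the summand $S_\lambda V_0\otimes S_\lambda V_1$.

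The BGG complex $\tilde{\mathbf R}(I_\lambda)$ has terms $E\otimes (I_\lambda)_t^\vee$ and differential $e\otimes\phi\mapsto\sum e\,e_{ij}\otimes x_{ij}\phi$. Its homology encodes the linear strands of the resolution of $I_\lambda$:
$$H_t(\tilde{\mathbf R}(I_\lambda))_{s+t}\cong \operatorname{Tor}^S_s(I_\lambda,\mathbb C)^\vee_{s+t}.$$

Let $\mathfrak g=\mathfrak{gl}(m|n)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where
$$\mathfrak g_{-1}=\operatorname{Hom}(V_0,W_1)=W_0\otimes W_1,\qquad \mathfrak g_1=\operatorname{Hom}(W_1,V_0),$$
and $\mathfrak g_0=\mathfrak{gl}(V_0)\oplus\mathfrak{gl}(W_1)\cong\mathfrak{gl}(W_0)\oplus\mathfrak{gl}(W_1)$. Put $M_\mu=S_\mu W_0\otimes S_\mu W_1$. The *Kac module* $K_\mu=E\otimes M_\mu$ is induced from $M_\mu$, on which $\mathfrak g_1$ acts by zero. It has a unique maximal submodule $J_\mu$, with simple quotient $L_\mu$. We identify a module with its parity shift.

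The *box* $(p,q)$ is the unit square with upper right vertex $(p,q)$, and its *content* is $p-q$. A partition $\mu$ is identified with the set of boxes $\{(p,q):1\le q\le n,\ 1\le p\le\mu_q\}$. A box *covers* another if it lies directly north, east or northeast of it.

A *Dyck path* is a sequence of boxes $(p_1,q_1),\dots,(p_k,q_k)$, each directly east or south of the previous one, with $p_i+q_i\ge p_1+q_1=p_k+q_k$ for all $i$. A *head* of the path is a horizontal run of boxes immediately west of its first box. A *tail* is a vertical run immediately south of its last box.

A *$\lambda$-admissible pattern* $\mathbb D=(D_1,\dots,D_r;\mathbb B)$ consists of an unordered set of Dyck paths and a set $\mathbb B$ of *bullets*, which is a union of heads and tails of these paths. It must satisfy:

* **(D1)** The sets $\lambda,D_1,\dots,D_r,\mathbb B$ are pairwise disjoint, and their union $\lambda(\mathbb D)$ is a partition.
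* **(D2)** If $i\ne j$ and a box of $D_j$ covers a box of $D_i$, then every box covering a box of $D_i$ lies in $D_i\cup D_j$.
* **(D3)** No bullet covers a box of a path.

Let $\mathcal K(\lambda)$ be the set of such patterns with no bullets. Let $\mathcal A(\lambda)$ be the set of those with no path of length one.

**Theorem A** (Huang [H, Theorem 3.7], conjectured in [RW2, Conjecture 4.1]). *For every partition $\lambda$ and every $b\ge0$, in the Grothendieck group of finite-dimensional $\mathfrak g$-modules,*
$$[H_{|\lambda|+b}(\tilde{\mathbf R}(I_\lambda))]=\sum_{\mathbb D\in\mathcal A(\lambda),\ |\mathbb B|=b}[L_{\lambda(\mathbb D)}].$$

### Previous work

Lascoux [L] found the syzygies of ideals of minors. Raicu and Weyman treated rectangular $\lambda$ in [RW1]. In [RW2] they showed that $\tilde{\mathbf R}(I_\lambda)$ is a complex of $\mathfrak g$-modules and proved the case $b=0$.

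Huang's proof first finds the image of each map $K_\mu\to K_\nu$ in the complex, using Su and Zhang's description of the submodule structure of Kac modules [SZ]. It then filters the complex by the unique Loewy filtrations of its terms [BS, SZ]. Finally it splits the first page of the resulting spectral sequence into cubes and proves degeneration.

Perlman [P1] proved a formula for local cohomology on Grassmannians whose composition factor part is equivalent to Theorem A under super duality. In [P2] he extended it to all compact Hermitian symmetric spaces, and replaced the submodule structure of Kac modules by a more elementary argument with translation functors. That proof also determines the images of adjacent maps, and then decomposes the weight-graded pieces of a complex of mixed Hodge modules into Koszul complexes. Perlman's results also give weight filtrations, which we do not consider.

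### What is new

We give a new proof of Theorem A. It does not determine the image of any map between Kac modules. It uses no submodule lattice, Loewy or weight filtration, spectral sequence, cube decomposition, translation functor or super duality. Their place is taken by one operator identity, equation (3) below, and finite-dimensional linear algebra.

The argument produces the following form of the answer. A *corner* of a partition is a removable box. Let $C(\alpha)$ be the set of contents of the corners of $\alpha$. For $\mu\supseteq\lambda$, let $C_\lambda(\mu)$ be the set of contents of those corners of $\mu$ that lie in $\lambda$.

**Theorem B.** *For every $\lambda$ and $t$,*
$$[H_t(\tilde{\mathbf R}(I_\lambda))]=\sum_{\mu\supseteq\lambda,\ |\mu|=t}\ \ \sum_{\alpha:\ C(\alpha)\subseteq C_\lambda(\mu)}[K_\mu:L_\alpha]\,[L_\alpha].$$

Sections 2–4 prove Theorem B, and Section 5 rewrites it as Theorem A. Computing homology with a Laplacian is Kostant's method [K]. Separating Pieri components by powers of a matrix of generators is the method of characteristic identities [G].

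### Quoted results

We use three standard facts.

* **(F1)** Cauchy's formula gives $S=\bigoplus_\mu S_\mu V_0\otimes S_\mu V_1$, and $I_\lambda$ is the sum of the terms with $\mu\supseteq\lambda$ [DEP]. The same holds with $W_i$ in place of $V_i$.
* **(F2)** If $a_{ik}$ are the matrix units of $\mathfrak{gl}_m$, the Casimir element $\sum a_{ik}a_{ki}$ acts on $S_\mu\mathbb C^m$ by the scalar
$$\sum_i\mu_i(\mu_i+m+1-2i)=\sum_{(p,q)\in\mu}\bigl(m+2(p-q)\bigr).$$
* **(F3)** $[K_\mu]=\sum_{\mathbb D\in\mathcal K(\mu)}[L_{\mu(\mathbb D)}]$. This is the theorem of Serganova [S] and Brundan [B], written with the rule of [SZJ] as in [RW2, Theorem 2.2].

Fact (F3) predates the conjecture and is also an input to Huang's proof. It describes the terms of the complex and says nothing about the differential. Until Section 5 we use it only to know that every composition factor of $K_\mu$ is some $L_\alpha$.

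## 2. The de Rham complex

Identify the graded dual of $S$ with $\operatorname{Sym}(W_0\otimes W_1)=\mathbb C[y_{ij}]$, on which $x_{ij}$ acts as $\partial/\partial y_{ij}$. Then
$$R=E\otimes\mathbb C[y_{ij}]=\bigoplus_\mu K_\mu$$
is the space of polynomial differential forms, with $e_{ij}=dy_{ij}$.

Define $m\times n$ matrices $Y,\Theta$ and $n\times m$ matrices $P,Q$ of operators on $R$ by
$$Y_{ij}=y_{ij},\qquad \Theta_{ij}=e_{ij},\qquad P_{ji}=\partial/\partial y_{ij},\qquad Q_{ji}=\partial/\partial e_{ij}.$$
The entries of $\Theta$ and $Q$ are odd and act from the left. Matrices are multiplied in the usual way, without signs. Brackets are supercommutators, taken entrywise.

Put
$$d=\operatorname{tr}(\Theta P),\qquad h=\operatorname{tr}(YQ).$$
On $s$-forms the BGG differential is $(-1)^sd$, so we may use $d$ to compute homology. We have
$$d^2=0,\qquad [d,Y]=\Theta,\qquad [d,Q]=P.$$
Define
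$$A=[d,YQ],\qquad B=[d,QY],\qquad F=[d,QYQ],\qquad G=\begin{pmatrix}A&\Theta\\ F&B\end{pmatrix}.$$
The Leibniz rule gives
$$YP=A-\Theta Q,\qquad QYP=BQ-F. \tag{1}$$

**Lemma 1.** *The entries of $G$ are the operators by which a basis of $\mathfrak g$ acts on $R$. They supercommute with $d$.*

*Proof.* The entries of $\Theta$ give the action of $\mathfrak g_{-1}$. The operators
$$A_{ik}=\sum_j\Bigl(y_{ij}\frac{\partial}{\partial y_{kj}}+e_{ij}\frac{\partial}{\partial e_{kj}}\Bigr),\qquad B_{jl}=\sum_i\Bigl(y_{il}\frac{\partial}{\partial y_{ij}}+e_{il}\frac{\partial}{\partial e_{ij}}\Bigr)$$
give the action of the matrix units $a_{ik}\in\mathfrak{gl}(W_0)$ and $b_{lj}\in\mathfrak{gl}(W_1)$.

The matrix unit $f_{ji}\in\mathfrak g_1$ transpose to $e_{ij}$ kills the $0$-forms and satisfies $[f_{ji},e_{kl}]=\delta_{ik}b_{lj}-\delta_{jl}a_{ki}$. These two properties determine its action on $R$, by induction on form degree. The operator $F_{ji}$ lowers form degree, so it also kills the $0$-forms. Moreover,
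$$[(QYQ)_{ji},e_{kl}]=\delta_{ik}(QY)_{jl}-\delta_{jl}(YQ)_{ki}.$$
Applying $[d,-]$ gives $[F_{ji},e_{kl}]=\delta_{ik}B_{jl}-\delta_{jl}A_{ki}$. Hence $f_{ji}$ acts as $F_{ji}$.

Every entry of $G$ has the form $[d,X]$, so it supercommutes with $d$ because $d^2=0$. ∎

This also recovers the $\mathfrak g$-action on the complex found in [RW2, Theorem 3.1].

## 3. One Laplacian for each content

Give $R$ the Hermitian inner product in which the monomials are orthogonal and $e_{i_1j_1}\cdots e_{i_sj_s}\prod y_{ij}^{r_{ij}}$, with distinct exterior factors, has squared norm $\prod r_{ij}!$. Then $\partial/\partial y_{ij}$ and $\partial/\partial e_{ij}$ are adjoint to $y_{ij}$ and $e_{ij}$, so $d=h^*$. The inner product on $\mathbb C[y_{ij}]$ is invariant under $\mathrm U(m)\times \mathrm U(n)$. Hence the $M_\mu$ are mutually orthogonal, and so are the $K_\mu$.

For each integer $c$, a partition has at most one box of content $c$ that can be added or removed. By (F1) we can therefore write $Y=\sum_cY_c$. Here the entries of $Y_c$ map $K_\nu$ to $K_{\nu\cup\beta}$ if $\nu$ has an addable box $\beta$ of content $c$, and vanish on $K_\nu$ otherwise. Put
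$$h_c=\operatorname{tr}(Y_cQ),\qquad d_c=h_c^*,\qquad \Delta_c=[d,h_c].$$
Thus $h=\sum h_c$ and $d=\sum d_c$, where $h_c$ adds a box of content $c$ and $d_c$ removes one. On a given $K_\mu$, these operators vanish for all but finitely many $c$.

Since $d_c$ and $h_c$ are made of components of $d$ and $h$ between the summands $K_\mu$, the operator $d_c$ supercommutes with $\mathfrak g$ and $h_c$ commutes with $\mathfrak g_0$. Also,
$$d_c|_{K_\alpha}\neq0\iff c\in C(\alpha). \tag{2}$$
Indeed, suppose $\alpha=\nu\cup\beta$ with $\beta$ a corner of content $c$. For $\phi\in M_\nu$, the form $h_c(e_{ij}\phi)$ is the $M_\alpha$-component of $y_{ij}\phi$. By (F1) this is nonzero for some $i,j,\phi$, so the adjoint $d_c$ is nonzero on $K_\alpha$. The other direction is clear.

**Lemma 2.** $YP\,Y_c=(m+c)Y_c$.

*Proof.* The entries of $Z=YP$ give the action of $\mathfrak{gl}(W_0)$ on the polynomial factor of $R$. They preserve each $K_\mu$ and satisfy $[Z_{ik},y_{rl}]=\delta_{kr}y_{il}$. So the Casimir operator $\Omega=\sum Z_{ik}Z_{ki}$ satisfies
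$$[\Omega,y_{rl}]=\sum_k(Z_{rk}y_{kl}+y_{kl}Z_{rk})=2(ZY)_{rl}-m\,y_{rl}.$$
Take the components that add a box of content $c$. By (F2) this gives $(m+2c)Y_c=2ZY_c-mY_c$. ∎

**Proposition 3.** *For every $k\ge0$,*
$$\sum_c(m+c)^k\,\Delta_c=\sum_{i=1}^m\,(G^{k+1})_{ii}. \tag{3}$$
*Consequently, given $c$ and finitely many of the $K_\mu$, a single element of $U(\mathfrak g)$ acts as $\Delta_c$ on all of them.*

*Proof.* Put $X_k=(YP)^kYQ$. Multiplying (1) on the right by $X_k$ gives
$$X_{k+1}=AX_k-\Theta\,QX_k,\qquad QX_{k+1}=-FX_k+B\,QX_k.$$
Apply $[d,-]$. Since $d$ commutes with the entries of $A,B$ and anticommutes with those of $\Theta,F$, we get
$$\begin{pmatrix}[d,X_{k+1}]\\ [d,QX_{k+1}]\end{pmatrix}=G\begin{pmatrix}[d,X_k]\\ [d,QX_k]\end{pmatrix},\qquad \begin{pmatrix}[d,X_0]\\ [d,QX_0]\end{pmatrix}=\begin{pmatrix}A\\ F\end{pmatrix}.$$
So $[d,X_k]$ is the upper left block of $G^{k+1}$. By Lemma 2, $\operatorname{tr}X_k=\sum_c(m+c)^kh_c$. Taking traces proves (3).

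By Lemma 1, the right side of (3) is the action of an element of $U(\mathfrak g)$. On a finite sum of the $K_\mu$, only finitely many $\Delta_c$ are nonzero. We can solve (3) for them by inverting a Vandermonde matrix. ∎

In particular, $\Delta_c$ preserves each $K_\mu$ and all its submodules. For $c'\ne c$, the operators $d_{c'}h_c$ and $h_cd_{c'}$ map $K_\mu$ into other summands, so these terms of $[d,h_c]$ must cancel. Therefore
$$\Delta_c=d_ch_c+h_cd_c,$$
which is self-adjoint and positive semidefinite.

**Lemma 4.** *The operator $\Delta_c$ preserves the orthogonal complement $J_\alpha^\perp$ of $J_\alpha$ in $K_\alpha$. It is positive definite there if $c\in C(\alpha)$, and zero otherwise.*

*Proof.* It preserves $J_\alpha$ and is self-adjoint, so it preserves $J_\alpha^\perp$.

If $c\in C(\alpha)$, then by (2) the submodule $K_\alpha\cap\ker d_c$ is proper, so it lies in $J_\alpha$. Hence $\langle\Delta_cv,v\rangle\ge\|d_cv\|^2>0$ for every nonzero $v\in J_\alpha^\perp$.

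If $c\notin C(\alpha)$, then $\Delta_cK_\alpha\subseteq K_\alpha\cap\operatorname{im}d_c$. This submodule contains no nonzero $0$-form, so it lies in $J_\alpha$. Hence $\Delta_cJ_\alpha^\perp\subseteq J_\alpha\cap J_\alpha^\perp=0$. ∎

## 4. Proof of Theorem B

Let $\pi$ be the orthogonal projection of $R$ onto $R_\lambda=\bigoplus_{\mu\supseteq\lambda}K_\mu$. By (F1), the quotient complex $\tilde{\mathbf R}(I_\lambda)$ of $R$ is $R_\lambda$ with differential $\pi d$, up to the signs noted in Section 2.

The operator $h$ preserves $R_\lambda$ and is the adjoint of $\pi d$ there. The terms of the complex are finite-dimensional, so its homology is isomorphic, as a $\mathfrak g_0$-module, to the kernel of the Laplacian
$$\square=\pi dh+h\pi d.$$

Let $v\in K_\mu\subseteq R_\lambda$. Then $\pi dv=dv-\sum_{c\in C_\lambda(\mu)}d_cv$. Since $h\pi=\pi h\pi$, it follows that
$$\square v=\pi(dh+hd)v-\sum_{c\in C_\lambda(\mu)}\pi hd_cv.$$
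The first term is $\sum_c\Delta_cv$. For $c\in C_\lambda(\mu)$, the operator $d_c$ removes a box of $\lambda$, and only the component of $h$ that restores this box survives $\pi$. So $\pi hd_cv=h_cd_cv$. This equals $\Delta_cv$, because $\mu$ has a corner of content $c$ and hence $h_cv=0$. We conclude that
$$\square|_{K_\mu}=\sum_{c\notin C_\lambda(\mu)}\Delta_c|_{K_\mu}. \tag{4}$$

Fix $\mu$. By Proposition 3, there is $z\in U(\mathfrak g)$ acting as $\sum_{c\notin C_\lambda(\mu)}\Delta_c$ on $K_\mu$ and on every $K_\alpha$ with $[K_\mu:L_\alpha]\neq0$. For these $\alpha$, the bijection $J_\alpha^\perp\to L_\alpha$ commutes with $z$. By Lemma 4, $z$ therefore acts on $L_\alpha$ by zero if $C(\alpha)\subseteq C_\lambda(\mu)$, and invertibly otherwise.

On $K_\mu$ the operator $z$ is diagonalizable and commutes with $\mathfrak g_0$. So the character of its kernel is the sum of the characters of its kernels on the factors of a composition series. By (4),
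$$\operatorname{ch}\ker(\square|_{K_\mu})=\sum_{\alpha:\ C(\alpha)\subseteq C_\lambda(\mu)}[K_\mu:L_\alpha]\operatorname{ch}L_\alpha.$$

Summing over $\mu\supseteq\lambda$ with $|\mu|=t$ shows that the two sides of Theorem B have the same character. Both sides are combinations of the classes $[L_\alpha]$. The characters of the $L_\alpha$ are linearly independent, because the component of lowest total degree in $L_\alpha$ is $M_\alpha$. This proves Theorem B. ∎

## 5. Proof of Theorem A

Given (D1), condition (D3) says exactly that $\mu=\lambda\cup\mathbb B$ is a partition. So a pattern in $\mathcal A(\lambda)$ with $b$ bullets is the same as a partition $\mu\supseteq\lambda$ of size $|\lambda|+b$ together with a pattern $\mathbb D\in\mathcal K(\mu)$ such that:

* **(a)** no path has length one;
* **(b)** $\mu\setminus\lambda$ is a union of heads and tails of the paths.

Theorem A therefore follows from Theorem B, (F3) and the next lemma.

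**Lemma 5.** *Let $\lambda\subseteq\mu$, let $\mathbb D\in\mathcal K(\mu)$, and put $\alpha=\mu(\mathbb D)$. Then (a) and (b) both hold if and only if $C(\alpha)\subseteq C_\lambda(\mu)$.*

*Proof.* The *boundary* of a partition is the lattice path that comes down the vertical axis, follows the northeast border of the diagram, and leaves along the horizontal axis. Its *edge $k$* joins the line $p-q=k-1$ to the line $p-q=k$, and is horizontal (H) or vertical (V). The partition has a corner of content $c$ exactly when its edges $c,c+1$ read HV.

*Mark* the west side of the first box and the south side of the last box of each Dyck path.

*Step 1: marked edges lie on the boundary of $\mu$.* Suppose the west side of the first box of a path $D$ does not. Then the box to its west lies in another path $D'$. By (D2), the box north of the first box of $D'$ lies in $D\cup D'$. This is impossible, since its content is smaller than every content in $D\cup D'$. The argument for last boxes is the transpose of this one.

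Condition (b) can now be restated: for each box of $\mu\setminus\lambda$, the boundary edge of $\mu$ at the top of its column or at the end of its row is marked.

*Step 2: edge $k$ of $\mu$ is marked exactly when edge $k$ of $\alpha$ has the other direction.* Let $N_c$ be the number of boxes of content $c$ in $\alpha\setminus\mu$. On the line $p-q=c$, the boundary vertices of $\alpha$ and $\mu$ differ by $(N_c,N_c)$. So the two edges numbered $k$ have the same direction exactly when $N_k=N_{k-1}$.

Contents increase by one along a path. Hence $N_k-N_{k-1}$ is the number of paths starting at content $k$ minus the number ending at content $k-1$. By Step 1, these are exactly the paths that mark edge $k$ of $\mu$. The first kind requires that edge to be vertical and the second requires it to be horizontal, so there is no cancellation.

*Step 3: assume $C(\alpha)\subseteq C_\lambda(\mu)$.* Suppose a path is a single box, of content $c$. Then edges $c,c+1$ of $\mu$ read VH and are both marked, so they read HV in $\alpha$. Thus $c\in C(\alpha)$, although $\mu$ has no corner of content $c$. This contradiction proves (a).

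Suppose (b) fails at a box $\beta\in\mu\setminus\lambda$. Let $k<l$ be the numbers of the edges of $\mu$ at the top of its column and the end of its row. They are unmarked, so in $\alpha$ edge $k$ is H and edge $l$ is V. Hence $c\in C(\alpha)$ for some $c$ with $k\le c<l$. By assumption, edges $c,c+1$ of $\mu$ bound a corner that lies in $\lambda$. This corner is weakly northeast of $\beta$, so $\beta\in\lambda$, a contradiction.

*Step 4: assume (a) and (b), and let $c\in C(\alpha)$.* We rule out three possibilities for edges $c,c+1$ of $\mu$, using Step 2 to see which are marked.

* *VH.* Both edges are marked, and they are the west and south sides of one box. That box is a whole path, contrary to (a).
* *VV.* Only edge $c$ is marked, and the box $\beta$ east of it starts a path. The box south of $\beta$ lies in $\alpha\setminus\mu$ and does not start a path. Its west side is on the boundary of $\mu$, so its predecessor is $\beta$. But a Dyck path cannot begin with a south step.
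* *HH.* By the transposed argument, a Dyck path would end with an east step, which is also impossible.

So the two edges read HV and are unmarked. They bound a corner of $\mu$, which lies in $\lambda$ by (b). Thus $c\in C_\lambda(\mu)$. ∎

This completes the proof of Theorem A.
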